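\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\supp}{supp}

\title{A sharp criterion for the hidden regular variation formula for stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hidden regular variation, stable distributions, convex sets.}
\subjclass[2020]{60E07, 60G70, 60B11.}

\begin{document}

\begin{abstract}
Forsstr\"om and Steif estimated the probability that a symmetric $\alpha$-stable vector lies in a dilated set $hE$ by $h^{-k\alpha}$ times an integral over $k$ jumps. Their upper bound is infinite whenever $E$ touches the cone reached by fewer jumps. We prove a smaller upper bound which, for convex sets, is matched by a lower bound. This gives a necessary and sufficient condition for the $k$-jump formula, as well as the order of decay when the formula fails, for stable laws on any separable Banach space. For nondegenerate symmetric laws on $\R^n$ the formula always holds for bounded $C^1$ domains. It holds for all threshold events exactly when $(k-1)\alpha<1$.
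\end{abstract}

\maketitle

\section{Main results and remarks}\label{sec:main}

For a stable random vector $X$, the speed at which $P(X\in hE)$ tends to zero depends on where the set $E$ lies. This is an instance of \emph{hidden regular variation}. Forsstr\"om and Steif \cite{FS} explained it by counting the large jumps needed to enter $E$, and gave a formula for the resulting power law. Their examples show that the formula may or may not survive when fewer jumps reach the boundary of $E$. We determine when it survives and what replaces it otherwise. Background and earlier work are discussed in Section~\ref{sec:back}.

Let $\alpha\in(0,2)$ and let $X$ be an $\alpha$-stable random vector, not necessarily symmetric, in a separable Banach space $\B$. Let $\Lambda\ne0$ be its spectral measure on the unit sphere $\mathbb S$. For $\delta\ge0$ put
\[
\nu_\delta(A)\coloneqq C_\alpha\int_{\mathbb S}\int_0^\infty 1_A(s\theta)\,\alpha\,(s\vee\delta)^{-1-\alpha}\,ds\,\Lambda(d\theta),
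\]
where $C_\alpha$ is the normalizing constant used in \cite{FS}. Thus $\nu\coloneqq\nu_0$ is the L\'evy measure of $X$, and $\nu_\delta$ is finite for $\delta>0$. For $y\in\B^k$ write $\Sigma y\coloneqq y_1+\dots+y_k$. Throughout, $E$ is a nonempty Borel set with $0\notin\bar E$, $E^o$ is its interior, $E_\delta\coloneqq\{x:d(x,E)<\delta\}$, and $k\ge1$ is an integer. Define
\[
L(E,k)\coloneqq\frac1{k!}\,\nu^k\{y:\Sigma y\in E\},\qquad
L_\delta(E,k)\coloneqq\frac1{k!}\,\nu_\delta^k\{y:\Sigma y\in E_\delta\},
\]
where the powers denote product measures. We regard $L(\cdot,k)$ as a measure, with $L(\cdot,0)$ the unit mass at $0$. Theorem~1.1 of \cite{FS} states that for symmetric $X$ in $\R^n$,
\begin{equation}\label{eq:FS}
L(E^o,k)\le\liminf_{h\to\infty}h^{k\alpha}P(X\in hE)\le\limsup_{h\to\infty}h^{k\alpha}P(X\in hE)\le\lim_{\delta\to0}L(E_\delta,k).
\end{equation}
Let $S_\Lambda(k)$ be the set of sums $s_1\theta_1+\dots+s_k\theta_k$ with $s_i>0$ and $\theta_i\in\supp\Lambda$, and let $S_\Lambda\coloneqq\bigcup_kS_\Lambda(k)$. The right side of \eqref{eq:FS} is infinite as soon as $E$ has distance zero from $S_\Lambda(k-1)$.

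We make two changes. First, we cap the L\'evy measure at the same scale at which we enlarge $E$. This leads to the \emph{defect}
\[
D(E,k)\coloneqq\limsup_{\delta\to0}L_\delta(E,k)-L(\bar E,k),
\]
which is set to $\infty$ if $L(\bar E,k)=\infty$. By monotone convergence $\liminf_{\delta\to0}L_\delta(E,k)\ge L(\bar E,k)$, so $D\ge0$. Second, we weight the boundary points. Put
\[
w_-(x)\coloneqq\liminf_{h\to\infty}P(x+X/h\in E),\qquad w_+(x)\coloneqq\limsup_{h\to\infty}P(x+X/h\in E),
\]
and $W_\pm(E,k)\coloneqq\int w_\pm(x)\,L(dx,k)$. The functions $w_\pm$ are universally measurable, and $1_{E^o}\le w_-\le w_+\le1_{\bar E}$. When $w_-=w_+$ we write $W$ for $W_\pm$.

The converse half of our theorem needs a condition which excludes cusps and isolated points. Below, $B(x,r)$ is an open ball.

\begin{definition}\label{def:thick}
The set $E$ is \emph{thick} if $E^o$ meets $S_\Lambda$ and there are $\delta_0>0$ and finitely many pairs $(a_i,b_i)\in S_\Lambda\times[0,\infty)$ with the following property. For every $\delta\le\delta_0$ and $x\in E_\delta$, there is an $i$ such that $B((1-b_i\delta)x+\delta a_i,\delta)\subseteq E$.
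\end{definition}

Every convex set whose interior meets $S_\Lambda$ is thick and has $w_-=w_+$; see Remark~\ref{rem:thick}.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}[(i)]
\item There is $C<\infty$, depending only on $X$ and $k$, such that for every $E$,
\[
W_-(E,k)\le\liminf_{h\to\infty}h^{k\alpha}P(X\in hE)\le\limsup_{h\to\infty}h^{k\alpha}P(X\in hE)\le W_+(E,k)+C\,D(E,k).
\]
\item If $E$ is thick, there is $c=c(X,E,k)>0$ such that
\[
\limsup_{h\to\infty}h^{k\alpha}P(X\in hE)\ge W_-(E,k)+c\,D(E,k).
\]
If moreover $L(\bar E,k)=\infty$, then $h^{k\alpha}P(X\in hE)\to\infty$.
\end{enumerate}
In particular, if $E$ is thick, $w_-=w_+$ and $L(\bar E,k)<\infty$, then
\begin{equation}\label{eq:iff}
\lim_{h\to\infty}h^{k\alpha}P(X\in hE)=W(E,k)\quad\Longleftrightarrow\quad\lim_{\delta\to0}L_\delta(E,k)=L(\bar E,k).
\end{equation}
\end{theorem}

The same integrals give the order of decay when the formula fails. Put
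\[
F(h)\coloneqq P(X\in hE),\qquad F_k(h)\coloneqq h^{-k\alpha}L_{1/h}(E,k).
\]
Call a function $\phi$ \emph{$k$-tame} if there are $\gamma<(k+1)\alpha$, $C$ and $h_0$ such that $0<\phi(h)\le Cr^\gamma\phi(rh)$ for all $h\ge h_0$ and $r\ge1$. This includes every regularly varying function of index greater than $-(k+1)\alpha$. We write $\asymp$ for equality up to constant factors, and $R_k$ for $X$ minus its $k$ largest jumps.

\begin{theorem}\label{thm:order}
Let $E$ be thick. Then the following hold as $h\to\infty$.
\begin{enumerate}[(i)]
\item $\displaystyle P(X\in hE)\asymp\sum_{j\ge1}h^{-j\alpha}L_{1/h}(E,j)$.
\item If $\phi$ is $k$-tame, then $F=O(\phi)$ if and only if $F_k=O(\phi)$.
\item If either $F$ or $F_k$ is $k$-tame, then $F\asymp F_k$ and
\[
\lim_{r\to\infty}\limsup_{h\to\infty}P(\|R_k\|>r\mid X\in hE)=0.
\]
\end{enumerate}
\end{theorem}

For two natural classes of sets, the criterion can be verified for all spectral measures at once. If $E\subseteq\R^n$ has $C^1$ boundary, let $\nn(x)$ be the inner unit normal at a measurably chosen point of $\partial E$ nearest to $x$.

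\begin{theorem}\label{thm:smooth}
Let $\B$ be Euclidean $\R^n$, suppose that $\Lambda$ is not carried by a closed hemisphere, and let $E$ be an open set with compact $C^1$ boundary.
\begin{enumerate}[(i)]
\item For every $k$,
\[
\lim_{h\to\infty}h^{k\alpha}P(X\in hE)=L(E,k)+\int_{\partial E}P(\langle\nn(x),X\rangle>0)\,L(dx,k)\in[0,\infty].
\]
For symmetric $X$ this equals $L(E,k)+\frac12L(\partial E,k)$.
\item Let $k$ be the least integer with $L(E,k)>0$. If the limit in (i) is infinite, then $k\ge2$ and, for every small $\eta>0$,
\[
P(X\in hE)\sim h^{-(k-1)\alpha}\int_{E_\eta}P\bigl(\langle\nn(x),X\rangle>h\,d(x,E)\bigr)\,L(dx,k-1).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:threshold}
Let $f,g\colon\B\to\R$ be Lipschitz and positively homogeneous of degree one, and let $E=\{g<1<f\}$. If $(k-1)\alpha<1$, then
\[
\lim_{h\to\infty}h^{k\alpha}P\bigl(g(X)<h<f(X)\bigr)=L(E,k),
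\]
and this limit is finite if and only if $L(E,k-1)=0$. Whenever $(k-1)\alpha\ge1$, there are $X$, $f$ and $g$ for which the formula fails.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main}(i) contains \eqref{eq:FS}. Indeed, if the right side of \eqref{eq:FS} is finite, then $L_\delta(E,k)\le L(E_\delta,k)\downarrow L(\bar E,k)$, so $D=0$. Even then the weights can close a gap. For i.i.d.\ standard symmetric coordinates, $E=\{x_1>1,\,x_2<0\}$ and $k=1$, the bounds in \eqref{eq:FS} are $0$ and $C_\alpha/2$, while $W=C_\alpha/4$.
\end{remark}

\begin{remark}\label{rem:thick}
\mbox{}
\begin{enumerate}[(i)]
\item Let $E$ be convex, with $B(a,r)\subseteq E$ and $a\in S_\Lambda$. Then the single pair $(ba,b)$ with $b=2/r$ works in Definition~\ref{def:thick}: for $\delta<1/b$, each point of the ball in question has the form $(1-b\delta)x'+b\delta a'$ with $x'\in E$ and $a'\in B(a,r)$. Also $w_-=w_+$, because $\{t>0:x+tX\in E\}$ is an interval. If $X$ is symmetric and does not lie in a proper closed subspace, then $S_\Lambda$ is dense, so all convex sets with nonempty interior are covered.
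\item Let $\B=\R^n$ and suppose that $\Lambda$ is not carried by a closed hemisphere, so that $S_\Lambda=\R^n$. Suppose that for some $\kappa>0$, all small $t$ and all $x\in E$, the set $E\cap B(x,t)$ contains a ball of radius $\kappa t$. Then $E$ is thick: take $b_i=0$ and let the $a_i$ form a $1$-net of $B(0,1+2/\kappa)$. This covers bounded Lipschitz domains.
\item Finite unions of thick sets are thick.
\end{enumerate}
\end{remark}

\begin{remark}
The \emph{threshold events}, in which prescribed coordinates of $X$ exceed $h$ and the others stay below $h$, motivated \cite{FS}; see \cite{FS2}. They are the case of Theorem~\ref{thm:threshold} in which $f$ is a minimum and $g$ a maximum of coordinates. Two instances with $k=2$ and finitely supported $\Lambda$ are treated in \cite[Section~4]{FS}. The theorem also applies to infima and suprema of a stable process with continuous paths on a compact set.
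\end{remark}

\begin{remark}
Section~\ref{sec:ex} shows that thickness is needed in Theorem~\ref{thm:main}(ii) and that tameness is needed in Theorem~\ref{thm:order}(iii). It also shows that convexity cannot replace smoothness in Theorem~\ref{thm:smooth}. When $D>0$, our results for general thick sets are up to constant factors. We identify the constant only in the setting of Theorem~\ref{thm:smooth}.
\end{remark}

\section{Background}\label{sec:back}

\subsection{Stable random vectors}

A random vector $X$ is $\alpha$-stable if, for each $k$, a sum of $k$ independent copies of $X$ has the law of a translate of $k^{1/\alpha}X$. It is then the value at time one of a c\`adl\`ag L\'evy process $(X_t)$ whose L\'evy measure has the form $\nu$ above; see \cite{AG,Li}. We use the L\'evy--It\^o decomposition, for which see \cite{RG} in the Banach space setting. It says that the jumps of $(X_t)$ on $[0,1]$ form a Poisson process $\Pi$ with intensity $\nu$. Moreover, removing the jumps of norm greater than $r$ leaves a L\'evy process $(X^r_t)$ which is independent of those jumps.

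Let $J_r$ be the sum of the points of $\Pi$ of norm greater than $r$, and let $X^r\coloneqq X-J_r$. List $\Pi$ as $Y_1,Y_2,\dots$ in decreasing order of norm; almost surely there are no ties. Put $M\coloneqq\|Y_1\|$, so that $R_k=X-Y_1-\dots-Y_k$. With $\lambda\coloneqq C_\alpha\Lambda(\mathbb S)$ we have $P(M\le s)=\exp(-\lambda s^{-\alpha})$.

The multivariate Mecke equation \cite[Theorem~4.4]{LP} gives, for measurable $\Phi\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{y}\Phi(y,\Pi,X)=\int\E\,\Phi\bigl(y,\Pi\cup\{y_1,\dots,y_k\},X+\Sigma y\bigr)\,\nu^k(dy),
\end{equation}
where the sum is over ordered $k$-tuples of distinct points of $\Pi$. (Apply it to the jumps of norm greater than $r$, and let $r\to0$.) We also record that for $t>0$,
\begin{equation}\label{eq:scale}
\nu_{t\delta}(tA)=t^{-\alpha}\nu_\delta(A),\qquad \nu_\delta\{y:\|y\|\ge s\}\le(1+\alpha)\lambda\,(s\vee\delta)^{-\alpha}.
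\end{equation}
In particular,
\begin{equation}\label{eq:Fk}
F_k(h)=\frac1{k!}\,\nu_1^k\{y:d(\Sigma y,hE)<1\}.
\end{equation}
Finally, an open set $U$ satisfies $L(U,k)>0$ exactly when it meets $S_\Lambda(k)$.

\subsection{Related work}

Limit theorems driven by several large jumps are known for L\'evy processes \cite{LRR,RBZ}, for point processes on general spaces \cite{DTW}, and for multivariate sums and L\'evy processes \cite{DF,BLWZ}. They apply to sets bounded away from a cone of cheaper configurations. Under that hypothesis, the extension of \eqref{eq:FS} to nonsymmetric or infinite-dimensional laws is close to what these papers provide. Our contribution is the removal of the hypothesis, together with the converse.

Decay rates which are not integer multiples of the basic rate appear in Picard's study of small-time densities \cite{Pi}, where jumps landing near the target already play a role, and in \cite{Ma}. Densities of stable laws on $\R^n$ with singular spectral measures are estimated in \cite{Hi,Wa}. Our proofs start, as does the one in \cite{FS}, by separating the $k$ largest jumps. The comparison of a stable sum with its largest term, used in Lemma~\ref{lem:mom}, goes back to Darling \cite{Da}.

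\section{Proofs of the theorems}\label{sec:proof}

The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on $X$, $E$ and $k$, but not on $h$, $\delta$ or $\eta$. Write $m(y)\coloneqq\min_l\|y_l\|$ and
\[
\rho\coloneqq1+\|X\|,\qquad V_k\coloneqq(1+\rho/M)^{k(1+\alpha)},\qquad
G_\eta(\delta)\coloneqq\frac1{k!}\,\nu_\delta^k\{y:\Sigma y\in E_\delta,\ m(y)<\eta\}.
\]
Thus $G_\infty(\delta)=L_\delta(E,k)$. For $\delta<\eta<\infty$, the difference $L_\delta(E,k)-G_\eta(\delta)$ is the measure of $\{\Sigma y\in E_\delta,\ m(y)\ge\eta\}$ under $\nu^k/k!$. As $\delta\to0$ it converges to the finite measure of $\{\Sigma y\in\bar E,\ m(y)\ge\eta\}$, which increases to $L(\bar E,k)$ as $\eta\downarrow0$. Hence, also when $L(\bar E,k)=\infty$,
\begin{equation}\label{eq:D}
D(E,k)=\lim_{\eta\to0}\limsup_{\delta\to0}G_\eta(\delta).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

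We begin with an exact identity and the upper bound which it yields.

\begin{lemma}\label{lem:id}
For every interval $I\subseteq(0,\infty)$ and Borel set $H\subseteq\B$,
\begin{equation}\label{eq:id}
\begin{split}
&h^{k\alpha}P(X\in hE,\ \|Y_k\|\in hI,\ R_k\in H)\\
&\qquad=\frac1{k!}\int_{m(y)\in I}P\bigl(\Sigma y+X/h\in E,\ M<h\,m(y),\ X\in H\bigr)\,\nu^k(dy).
\end{split}
\end{equation}
Consequently, for $\eta\in(0,\infty]$,
\begin{equation}\label{eq:up}
h^{k\alpha}P(X\in hE,\ \|Y_k\|<\eta h,\ R_k\in H)\le\E\bigl[V_k\,G_\eta(\rho/h);\,X\in H\bigr].
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:mecke}, let $\Phi$ indicate that $y$ lists the $k$ largest jumps in some order, that $X\in hE$, that $m(y)\in hI$ and that $X-\Sigma y\in H$. Replacing $y$ by $hy$ gives \eqref{eq:id}.

Now take the expectation outside the integral in \eqref{eq:id}. If $\Sigma y+X/h\in E$, then $\Sigma y\in E_{\rho/h}$. If $s>M/h$, then $s\vee(\rho/h)\le(1+\rho/M)s$. Hence $\nu^k\le V_k\,\nu^k_{\rho/h}$ on $\{m(y)>M/h\}$, and \eqref{eq:up} follows.
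\end{proof}

\begin{lemma}\label{lem:mom}
For every $p>0$ we have $\sup_{r\ge1}\E\|X^r/r\|^p<\infty$. Moreover $\E[V_k;\rho>r]\le Cr^{-\alpha}$ for all $r>0$. In particular $\E V_k<\infty$.
\end{lemma}

\begin{proof}
Let $r\ge1$. The process $(X^r_t)$ is independent of the event $\{M\le r\}$, which has probability at least $e^{-\lambda}$, and it equals $(X_t)$ on this event. So there is $u$, not depending on $r$, with
\[
P\Bigl(\sup_{t\le1}\|X^r_t\|\ge u\Bigr)\le e^\lambda P\Bigl(\sup_{t\le1}\|X_t\|\ge u\Bigr)\le\frac12.
\]
The jumps of $(X^r_t)$ have norm at most $r$. The strong Markov property at successive exits from balls of radius $u$ therefore gives $P(\|X^r\|>j(u+r))\le2^{-j}$ for all $j\ge1$. This proves the first claim.

By \eqref{eq:mecke} with $k=1$, the conditional law of $R_1$ given $M=s$ is the law of $X^s$. For $s\ge1$, the variable $1+\rho/M$ is therefore conditionally dominated by $\xi_s\coloneqq3+\|X^s\|/s$, whose moments are bounded in $s$. With $p=k(1+\alpha)$,
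\[
\E[V_k;\rho>r,\,M\ge1]\le\int_1^\infty\E[\xi_s^p;\xi_s>r/s]\,\lambda\alpha s^{-1-\alpha}ds\le C\int_0^\infty\Bigl(1\wedge\frac{s^2}{r^2}\Bigr)s^{-1-\alpha}ds=Cr^{-\alpha}.
\]
On $\{M<1\}$ we have $X=X^1$. Both $\|X^1\|$ and $1/M$ have all moments, so $\E[V_k\rho^\alpha;M<1]<\infty$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $W^\eta_\pm\coloneqq\frac1{k!}\int_{m(y)\ge\eta}w_\pm(\Sigma y)\,\nu^k(dy)$, which increases to $W_\pm(E,k)$ as $\eta\downarrow0$. The measure $\nu^k$ is finite on $\{m(y)\ge\eta\}$, and $P(M<\eta h)\to1$. So \eqref{eq:id} and Fatou's lemma give
\begin{equation}\label{eq:big}
W_-^\eta-o(1)\le h^{k\alpha}P(X\in hE,\ \|Y_k\|\ge\eta h)\le W_+^\eta+o(1).
\end{equation}
The lower bound of the theorem follows. Note that it did not use $0\notin\bar E$.

For the upper bound, we may assume $D(E,k)<\infty$. Then $L_\delta(E,k)$ is bounded for small $\delta$, and by \eqref{eq:scale} it is bounded for all $\delta>0$. By \eqref{eq:up}, Lemma~\ref{lem:mom} and the reverse Fatou lemma,
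\[
\limsup_{h\to\infty}h^{k\alpha}P(X\in hE,\ \|Y_k\|<\eta h)\le\E[V_k]\,\limsup_{\delta\to0}G_\eta(\delta).
\]
Add this to \eqref{eq:big}, let $\eta\to0$ and use \eqref{eq:D}. The claim holds with $C=\E V_k$.
\end{proof}

We turn to thick sets. Decreasing $\delta_0$ if necessary, we can restate Definition~\ref{def:thick} as follows. If $u\le\delta_0h$ and $d(x,hE)<u$, then
\begin{equation}\label{eq:thick}
B(t_ix+ua_i,u)\subseteq hE\ \text{ for some }i,\qquad\text{where }t_i\coloneqq1-b_iu/h\in[\tfrac12,1].
\end{equation}

\begin{lemma}\label{lem:low}
If $E$ is thick, there is $c>0$ such that for every $\eta\in(0,\infty]$ and all $h\ge h_0(\eta)$,
\[
h^{k\alpha}P(X\in hE,\ \|Y_k\|<\eta h)\ge c\,G_\eta(1/h).
\]
\end{lemma}

\begin{proof}
Apply the lower bound of Theorem~\ref{thm:main}(i) to the balls $B(a_i,1)$, each of which meets $S_\Lambda$. This lets us fix $u\ge2k+1$ with $P(\|X-ua_i\|<u)>0$ for all $i$. Let $N$ be the number of jumps of norm greater than $1$. Fix $T$ so large that each event
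\[
H_i\coloneqq\{\|X-ua_i\|<u,\ N\le T,\ M\le T\}
\]
has positive probability. Take $h$ so large that $\eta h>T$, $\delta_0h\ge u$ and $d(0,hE)>u$.

Call a tuple \emph{short} if fewer than $k$ of its coordinates have norm at least $\eta h$. By \eqref{eq:scale}, $k!\,h^{-k\alpha}G_\eta(1/h)$ is the $\nu_1^k$-measure of the short $k$-tuples with $d(\Sigma y,hE)<1$. Integrating out the coordinates of norm at most $2$ gives
\[
h^{-k\alpha}G_\eta(1/h)\le C\sum_{j=1}^k\nu^j\{y\in\B^j\text{ short}:m(y)>2,\ d(\Sigma y,hE)<u\}.
\]
By \eqref{eq:thick}, for each $y$ in the $j$th set there is an $i$ such that $t_iy$ lies in
\[
A_{ji}\coloneqq\{y\in\B^j\text{ short}:m(y)>1,\ B(\Sigma y+ua_i,u)\subseteq hE\}.
\]
Since $\nu^j(t_i^{-1}A_{ji})=t_i^{j\alpha}\nu^j(A_{ji})\le\nu^j(A_{ji})$, we get $h^{-k\alpha}G_\eta(1/h)\le C\sum_{j,i}\nu^j(A_{ji})$.

Adding the points of some $y\in A_{ji}$ to a configuration in $H_i$ produces a configuration with $X\in hE$, $\|Y_k\|<\eta h$ and $N\le T+k$. The latter contains at most $(T+k)^j$ tuples from $A_{ji}$. Hence \eqref{eq:mecke} gives
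\[
\nu^j(A_{ji})\,P(H_i)\le(T+k)^j\,P(X\in hE,\ \|Y_k\|<\eta h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By \eqref{eq:big} and Lemma~\ref{lem:low},
\[
\limsup_{h\to\infty}h^{k\alpha}P(X\in hE)\ge W_-^\eta+c\limsup_{\delta\to0}G_\eta(\delta).
\]
Let $\eta\to0$ and use \eqref{eq:D}. If $L(\bar E,k)=\infty$, then $L_\delta(E,k)\to\infty$, and we apply Lemma~\ref{lem:low} with $\eta=\infty$. Finally, \eqref{eq:iff} follows from the two parts of the theorem, since its right side says that $D=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

\begin{proof}[Proof of (i)]
Let $Z$ be compound Poisson with L\'evy measure $\nu_1$. By \eqref{eq:Fk}, for large $h$ the series in (i) equals $e^{\nu_1(\B)}P(d(Z,hE)<1)$. Since $\nu_1=\nu$ outside the unit ball, we may take $Z-J_1$ to be compound Poisson, independent of $\Pi$, with jumps of norm at most $1$. Then for $r\in\{1,2\}$ and $U\in\{X,Z,J_1\}$, the vector $U-J_r$ is independent of $J_r$ and has all moments.

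The sets $S_\Lambda(q)$ increase with $q$. Fix $q$ such that $S_\Lambda(q)$ meets $E^o$ and contains every $a_i$. Then fix $K>1$ such that each set
\[
A_i\coloneqq\{y\in\B^q:\|\Sigma y-a_i\|<\tfrac12,\ K^{-1}<\|y_l\|<K\text{ for all }l\}
\]
has positive $\nu^q$-measure. Finally, fix $u_0>K$ such that $P(\|U-J_1\|<u_0/2)\ge\frac12$ for $U=X,Z$. Define
\[
Q\coloneqq\sup_{u\ge u_0}u^{-q\alpha}P(d(J_2,hE)<u)\le1,\qquad \Omega\coloneqq\{B(J_1,u_0/2)\subseteq hE\}.
\]
For $U=X,Z$ we have $P(U\in hE)\ge P(\Omega)/2$. For $U=X,Z,J_1$ and $v\ge u_0$, independence gives
\begin{equation}\label{eq:Q}
P(d(U,hE)<v)\le Q\,\E(v+\|U-J_2\|)^{q\alpha}\le CQv^{q\alpha}.
\end{equation}
It therefore suffices to prove that $Q\le CP(\Omega)$ for large $h$.

Since $E^o$ meets $S_\Lambda(q)$, the event $\Omega$ can be produced by exactly $q$ jumps of norm greater than $1$, all of order $h$. Thus $P(\Omega)\ge ch^{-q\alpha}$. This bounds the terms of the supremum with $u>\delta_0h$ by $CP(\Omega)$.

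Now let $u_0\le u\le\delta_0h$, with $t_i$ as in \eqref{eq:thick}. The vector $t_iJ_2$ is compound Poisson, with L\'evy measure $t_i^\alpha\nu$ restricted to $\{\|y\|>2t_i\}$. This measure is dominated by the L\'evy measure of $J_1$, so $P(t_iJ_2\in\cdot)\le e^\lambda P(J_1\in\cdot)$. By \eqref{eq:thick},
\[
P(d(J_2,hE)<u)\le e^\lambda\sum_iP\bigl(B(J_1+ua_i,u)\subseteq hE\bigr).
\]
Let $N$ count the jumps with norm in $(u/K,Ku)$, and let $N^{(q)}\coloneqq N(N-1)\cdots(N-q+1)$. If $B(J_1+ua_i,u)\subseteq hE$, then adding the points of any $y\in uA_i$ produces $\Omega$. Hence \eqref{eq:mecke} gives
\[
u^{-q\alpha}\,\nu^q(A_i)\,P\bigl(B(J_1+ua_i,u)\subseteq hE\bigr)\le\E[N^{(q)};\Omega].
\]
Another use of \eqref{eq:mecke}, followed by \eqref{eq:Q}, gives
\[
\E[N^{(q+1)};\Omega]\le(\lambda K^\alpha u^{-\alpha})^{q+1}P\bigl(d(J_1,hE)<(q+1)Ku\bigr)\le CQ.
\]
For any $T\ge1$ we have $N^{(q)}\le(T+q)^q+N^{(q+1)}/T$. Combining these estimates and taking the supremum over $u$, we obtain
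\[
Q\le C(T+q)^qP(\Omega)+CQ/T,
\]
with $C$ independent of $T$ and $h$. Choose $T=2C+1$ and absorb the last term.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
By (i), $F_k=O(F)$. Taking $\eta=\infty$ in \eqref{eq:up} gives
\begin{equation}\label{eq:up2}
P(X\in hE,\ R_k\in H)\le\E\bigl[V_k\,\rho^{-k\alpha}F_k(h/\rho);\,X\in H\bigr].
\end{equation}
Suppose that $F_k\le C\phi$ on $[h_0,\infty)$, where $\phi$ is $k$-tame with exponent $\gamma$. We may assume $\gamma\ge k\alpha$. For $h\ge h_0$ we then have $F_k(h/\rho)\le C\rho^\gamma\phi(h)$. This is immediate if $h/\rho\ge h_0$. Otherwise it holds because $F_k$ is bounded, by \eqref{eq:Fk}, and $\phi(h)\ge ch^{-\gamma}\ge c\rho^{-\gamma}$. Since $\gamma-k\alpha<\alpha$, Lemma~\ref{lem:mom} and \eqref{eq:up2} give
\begin{equation}\label{eq:tight}
P(X\in hE,\ 1+\|R_k\|\ge r)\le C\phi(h)\,r^{\gamma-(k+1)\alpha},\qquad r\ge1.
\end{equation}
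The case $r=1$ proves (ii). If $F_k$ is $k$-tame, then \eqref{eq:tight} with $\phi=F_k$ proves (iii).

If $F$ is $k$-tame, take $\phi=F$ in \eqref{eq:tight}. This gives the second assertion of (iii). It also gives a fixed $r$ for which the left side of \eqref{eq:tight} is at most $F(h)/2$ for all large $h$. Applying \eqref{eq:up2} at $rh$ to the complementary event, we get
\[
F(rh)\le2\,\E[V_k\,F_k(rh/\rho);\rho<r].
\]
For $v\ge1$ we have $E_{\delta/v}\subseteq E_\delta$ and $\nu_{\delta/v}\le v^{1+\alpha}\nu_\delta$, so $F_k(vh)\le v^kF_k(h)$. Therefore $F(h)\le Cr^\gamma F(rh)\le CF_k(h)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:smooth} and~\ref{thm:threshold}}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Since $\partial E$ is compact and $C^1$, there is a function $\omega$ with $\omega(t)\to0$ as $t\to0$ such that, for $p\in\partial E$ and $\|v\|\le t$,
\begin{equation}\label{eq:flat}
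|\langle\nn(p),v\rangle|>\omega(t)\|v\|\quad\Longrightarrow\quad\bigl(p+v\in E\iff\langle\nn(p),v\rangle>0\bigr).
\end{equation}
The function $e\mapsto\int\langle e,\theta\rangle_+\,\Lambda(d\theta)$ is continuous and positive on the sphere. So there is $\kappa\in(0,1)$ with $\Lambda\{\theta:\langle e,\theta\rangle>\kappa\}\ge\kappa$ for every unit vector $e$. In particular, $\langle e,X\rangle$ is a nondegenerate stable variable which is unbounded above, and it has no atoms.

A point $x\notin E$ can be written $x=p-d\,\nn(x)$, where $p\in\partial E$ and $d=d(x,E)$. Fix $s_0$ with $\omega(2s_0)\le\kappa/4$. If $\langle\nn(x),\theta\rangle>\kappa$ and $2d/\kappa<s<s_0$, then \eqref{eq:flat} shows that $x+s\theta\in E$. Hence there is $\eta_0\in(0,d(0,E))$ such that
\begin{equation}\label{eq:access}
\nu(E-x)\ge c\,d(x,E)^{-\alpha},\qquad x\in E_{\eta_0}.
\end{equation}
Both sides are infinite on $\bar E$. Integrating \eqref{eq:access} gives, for every $k$,
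\begin{equation}\label{eq:access2}
\int_{E_{\eta_0}}d(x,E)^{-\alpha}\,L(dx,k-1)\le C\int\nu(E-x)\,L(dx,k-1)=Ck\,L(E,k).
\end{equation}

\smallskip\noindent\emph{Part (i).}
By \eqref{eq:flat}, $w_\pm(x)=P(\langle\nn(x),X\rangle>0)$ on $\partial E$, so the claimed limit is $W(E,k)$. This probability is bounded away from zero, by continuity and compactness. If $L(\bar E,k)=\infty$, then $W=\infty$ and Theorem~\ref{thm:main}(i) applies.

Suppose $L(\bar E,k)<\infty$, and let $\delta<\eta<\eta_0/2$. If $\Sigma y\in E_\delta$ and $\|y_k\|<\eta$, then $x=y_1+\dots+y_{k-1}$ lies in $E_{2\eta}$ and $\|y_k\|>d(x,E)-\delta$. Since $(d-\delta)\vee\delta\ge d/2$, symmetry in the coordinates and \eqref{eq:scale} give
\[
G_\eta(\delta)\le C\int_{E_{2\eta}}d(x,E)^{-\alpha}\,L(dx,k-1).
\]
By \eqref{eq:access2} this integral is finite and $L(\bar E,k-1)=0$, so the integral tends to zero with $\eta$. Thus $D=0$ by \eqref{eq:D}, and Theorem~\ref{thm:main}(i) applies again.

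\smallskip\noindent\emph{Part (ii).}
Since $L(\bar E,1)<\infty$, we have $j\coloneqq k-1\ge1$. As $L(E,j)=0$, \eqref{eq:access2} gives $L(E_{\eta_0},j-1)=0$. Fix $\eta\le\eta_0/2$. Then $\nu^j$-almost every $y$ with $\Sigma y\in E_\eta$ has $m(y)\ge\eta$. So the restriction $\mu$ of $L(\cdot,j)$ to $E_\eta$ is finite, and $\mu(E)=0$.

Fix $\varepsilon<\eta$ and apply Lemma~\ref{lem:id} with $j$ jumps. By \eqref{eq:up}, \eqref{eq:scale} and Lemma~\ref{lem:mom}, the event $\|X\|\ge\varepsilon h$ contributes $O_\varepsilon(h^{-\alpha})$ to the right side of \eqref{eq:id}. In the remaining part $\Sigma y\in E_\varepsilon$, so dropping the condition on $M$ costs at most $\mu(\R^n)P(M\ge\eta h)=O(h^{-\alpha})$. Therefore
\[
h^{j\alpha}F(h)=\int_{E_\varepsilon}P(x+X/h\in E,\ \|X\|<\varepsilon h)\,\mu(dx)+O_\varepsilon(h^{-\alpha}).
\]
Let $x\in E_\varepsilon\setminus E$ and $u=h\,d(x,E)$. By \eqref{eq:flat}, on $\{\|X\|<\varepsilon h\}$ the events $\{x+X/h\in E\}$ and $\{\langle\nn(x),X\rangle>u\}$ agree unless $|\langle\nn(x),X\rangle-u|\le\omega(2\varepsilon)(\|X\|+u)$. We claim that
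\[
\beta(\tau)\coloneqq\sup_{\|e\|=1,\ u\ge0}\frac{P\bigl(|\langle e,X\rangle-u|\le\tau(\|X\|+u)\bigr)}{P(\langle e,X\rangle>u)}\longrightarrow0\qquad\text{as }\tau\to0.
\]
It suffices to consider sequences $\tau_l\to0$, $e_l\to e$ and $u_l\to u\in[0,\infty]$. If $u<\infty$, the numerator tends to $0$ and the denominator has a positive limit. Suppose $u=\infty$. For each $\tau\in(0,1)$, the numerator is eventually at most $P(X\in u_lA_\tau)$, where $A_\tau\coloneqq\{z:|\langle e,z\rangle-1|\le\tau(\|z\|+1)\}$. By Theorem~\ref{thm:main}(i) with one jump, this is at most $(\nu(A_\tau)+o(1))u_l^{-\alpha}$. Moreover $\nu(A_\tau)\downarrow\nu\{\langle e,z\rangle=1\}=0$ as $\tau\downarrow0$. The denominator is at least $cu_l^{-\alpha}$, by the same theorem applied to a ball of positive $\nu$-measure inside $\{\langle e,z\rangle>2\}$. The claim follows.

Let $\mathcal I(h)$ be the integral in (ii). The set $E_\eta\setminus E_\varepsilon$ contributes $O_\varepsilon(h^{-\alpha})$ to it, so
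\[
|h^{j\alpha}F(h)-\mathcal I(h)|\le\beta(\omega(2\varepsilon))\,\mathcal I(h)+O_\varepsilon(h^{-\alpha}).
\]
By assumption, $h^{-\alpha}=o(h^{j\alpha}F(h))$. Let $h\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The dilates of $\{y:f(\Sigma y)=1\}$ are disjoint, and $\nu^k$ is homogeneous and $\sigma$-finite. So this set is null, and the same holds for $g$. Since $E$ is open, $W_\pm(E,k)=L(E,k)=L(\bar E,k)$.

If $L(E,k-1)>0$, then $L(E,k)=\infty$, because $\nu(E-x)=\infty$ for $x\in E$. The lower bound in Theorem~\ref{thm:main}(i) then gives the result. It remains to show that $L(E,k-1)=0$ implies $D(E,k)=0$, which includes the finiteness of $L(E,k)$. For $k=1$ this is clear from \eqref{eq:D}, so let $k\ge2$.

The cone $\{f>g\vee0\}$ is the union of the dilates of $E$ by positive rationals, so it is null for $L(\cdot,k-1)$. Let $\ell$ be a Lipschitz constant for $f$ and $g$, and let $\delta<\eta<1/(8\ell)$. Consider $y$ with $\Sigma y\in E_\delta$ and $\|y_k\|=m(y)=s<\eta$, and put $\varepsilon\coloneqq\ell(s+\delta)<1/4$. The tuple $y'=(y_1,\dots,y_{k-1})$ satisfies $f(\Sigma y')>1-\varepsilon$ and $g(\Sigma y')<1+\varepsilon$. Outside a null set, it therefore lies in
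\[
A\coloneqq\{y'\in\B^{k-1}:m(y')\ge s,\ |f(\Sigma y')-1|<\varepsilon\}.
\]
The dilates $(1+4l\varepsilon)A$, for integers $0\le l\le1/(4\varepsilon)$, are disjoint. Each has $\nu_\delta^{k-1}$-measure at least $c\,\nu_\delta^{k-1}(A)$, since $\nu_\delta(t\,\cdot)\ge t^{-\alpha}\nu_\delta$ for $t\ge1$. All of them lie in the set where every coordinate has norm at least $s$ and some coordinate has norm at least $1/(2\ell k)$. By \eqref{eq:scale}, that set has measure at most $C(s\vee\delta)^{-(k-2)\alpha}$. Hence $\nu_\delta^{k-1}(A)\le C(s\vee\delta)^{1-(k-2)\alpha}$. Integrating over $y_k$ gives
\[
G_\eta(\delta)\le C\int_0^\eta(s\vee\delta)^{-(k-1)\alpha}\,ds\le C\eta^{1-(k-1)\alpha}.
\]
So $D=0$ by \eqref{eq:D}. The last assertion of the theorem is proved in Example~\ref{ex:simplex}.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $X$ has i.i.d.\ standard symmetric $\alpha$-stable coordinates in Euclidean space. Thus $\nu$ has density $\frac12C_\alpha\alpha|s|^{-1-\alpha}$ on each coordinate axis, and $S_\Lambda$ is the whole space.

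\begin{example}\label{ex:psi}
Let $k\ge2$ and use coordinates $x_0,\dots,x_k$ on $\R^{k+1}$. Let $\psi$ be continuous, concave and nondecreasing on $[0,1]$, with $\psi(0)=0$ and $\psi(1)=2$. The set
\[
E\coloneqq\{0<x_1<1,\quad x_1<x_i<2x_1\text{ for }2\le i\le k,\quad|x_0-1|<\psi(x_1)\}
\]
is convex and open. It touches the $0$th axis at $e_0$, so the upper bound in \eqref{eq:FS} is infinite. Apart from $e_0$, a sum of $k$ jumps lies in $\bar E$ only if there is one jump on each of the axes $1,\dots,k$. Then $x_0=0$, which keeps all the jumps away from zero. Hence $0<L(E,k)=L(\bar E,k)<\infty$.

For small $\eta$ and $\delta$, configurations with one jump on each of these axes do not contribute to $G_\eta(\delta)$. In every other configuration with $\Sigma y\in E_\delta$, some coordinate $(\Sigma y)_i$ with $i\ge1$ vanishes. This forces $|(\Sigma y)_0-1|<\psi(\delta)+\delta\le2\psi(\delta)$. Integrating first over a jump of norm at least $1/(2k)$ on the $0$th axis gives $G_\eta(\delta)\le C\psi(\delta)\delta^{-(k-1)\alpha}$. The reverse bound comes from one jump within $\psi(\delta/4k)$ of $e_0$ and $k-1$ jumps of norm less than $\delta/2k$. Therefore
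\[
F_k(h)\asymp h^{-k\alpha}+h^{-\alpha}\psi(1/h),
\]
and Theorem~\ref{thm:main} gives
\[
\lim_{h\to\infty}h^{k\alpha}P(X\in hE)=L(E,k)\quad\Longleftrightarrow\quad\psi(\delta)=o(\delta^{(k-1)\alpha}).
\]
So for every $\alpha$ and every $k\ge2$, the formula fails for some convex set. For $\psi(t)=2t^\sigma$ with $0<\sigma\le1$, Theorem~\ref{thm:order} gives $P(X\in hE)\asymp h^{-\min(k\alpha,\,\alpha+\sigma)}$.

To see that tameness is needed, suppose $k\alpha<1$. Put $t_l=e^{-l^2}$ and let $\psi(t)$ be a constant multiple of $\sum_{l\ge1}t_l^{\alpha/2}\min(1,t/t_l)$. At $h=l/t_l$ we have $\psi(1/h)\asymp t_l^{\alpha/2}/l$, and hence $F_k(h)\asymp h^{-\alpha}t_l^{\alpha/2}/l$. On the other hand, $X\in hE$ if its coordinates satisfy $x_1\in(l,1.1l)$, $x_i\in(1.2l,1.9l)$ for $i\ge2$, and $|x_0-h|<h\psi(t_l)$. A symmetric stable density is asymptotic to a multiple of $|s|^{-1-\alpha}$, so $F(h)\ge c\,l^{-k\alpha}h^{-\alpha}t_l^{\alpha/2}$. Thus $F/F_k$ is unbounded.
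\end{example}

\begin{example}\label{ex:simplex}
Again in $\R^{k+1}$, choose linearly independent vectors $v_0,\dots,v_k$ close to $(-1,1,\dots,1)$, no $k$ of which span a hyperplane containing $e_0$. Let $E\coloneqq e_0+\{\sum_ic_iv_i:c_i>0\}$. The facets of $E$ lie in hyperplanes $\{\ell_i=1\}$ with $\ell_i$ linear. Since neither $0$ nor $2e_0$ lies in $\bar E$, both kinds of inequality occur, so $E=\{\max_{i\notin I}\ell_i<1<\min_{i\in I}\ell_i\}$ for a nonempty proper subset $I$ of the indices. Thus $\{X\in hE\}$ is a threshold event for the symmetric stable vector $(\ell_i(X))_i$.

As in Example~\ref{ex:psi}, $0<L(E,k)=L(\bar E,k)<\infty$. One jump within $\delta/k$ of $e_0$ and $k-1$ jumps of norm less than $\delta/k$ give $G_\eta(\delta)\ge c\,\delta^{1-(k-1)\alpha}$. If $(k-1)\alpha\ge1$, then $D>0$, and Theorem~\ref{thm:main}(ii) shows that $\limsup_{h\to\infty}h^{k\alpha}P(X\in hE)>L(E,k)$. This completes the proof of Theorem~\ref{thm:threshold}.
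\end{example}

\begin{example}
In $\R^2$, let $E=(1,2)^2\cup\{(1,0)\}$ and $\alpha>1$. The isolated point makes $D(E,2)$ infinite, by the last estimate of Example~\ref{ex:simplex}. It does not affect $P(X\in hE)$, which is of order $h^{-2\alpha}$. So thickness cannot be omitted from Theorem~\ref{thm:main}(ii).
\end{example}

\begin{example}
In $\R^2$, let $E$ be the open unit disc centered at $(2,1)$. It is tangent to the first axis, and $L(E,2)<\infty$ exactly when $\alpha<1/2$. The point $(2+t,0)$ has distance $\sqrt{1+t^2}-1\sim t^2/2$ from $E$. Let $\xi$ be a coordinate of $X$. Substituting $t=\tau/\sqrt h$ in the integral of Theorem~\ref{thm:smooth}(ii), and using part (i) when $\alpha<1/2$, we obtain
\[
P(X\in hE)\sim
\begin{cases}
L(E,2)\,h^{-2\alpha}&\text{if }\alpha<1/2,\\[2pt]
\frac1{16}\,C_{1/2}^2\,h^{-1}\log h&\text{if }\alpha=1/2,\\[2pt]
\alpha\,C_\alpha\,2^{-\alpha-3/2}\,\E\bigl[|\xi|^{1/2}\bigr]\,h^{-\alpha-1/2}&\text{if }\alpha>1/2.
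\end{cases}
\]
For $k=2$, the upper bound in \eqref{eq:FS} is infinite in all three cases.
\end{example}

\end{document}
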